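\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{PT}{Pollard's Inequality}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\conv}{\operatorname{conv}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\plus{\,\hat{+}\,}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Green--Morris bound]{A short proof of the Green--Morris bound for sets with small sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Morris showed that, for fixed $K$, at most $2^{o(k)} \binom{Kk/2}{k} N^{\lfloor K + o(1) \rfloor}$ of the $k$-element sets $A \subset \{1,\dots,N\}$ satisfy $|A+A| \leq Kk$, and they obtained the same bound modulo a prime and for restricted sumsets. We give a short, self-contained proof of their whole theorem. It uses no Fourier analysis, regularity lemma or hypergraph container theorem, and it does not rely on Freiman's theorem, Roth's theorem or sum-product estimates.
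\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Freiman's theorem~\cite{Freiman} describes the sets of integers with bounded doubling, but the description is too coarse to say how many such sets there are. Green and Morris~\cite{GM} found an accurate count, and used it to determine the clique number of a random Cayley graph. The purpose of this paper is to prove their counting theorem by elementary means.

We write $[N] = \{1,\dots,N\}$ and, for a subset $A$ of an abelian group,
\[ A + A = \{a+b : a,b \in A\}, \qquad A \plus A = \{a+b : a,b \in A,\ a \neq b\}. \]

\begin{thm}[Green and Morris]\label{thm:main}
Let $\delta, K > 0$, and let $k$ be sufficiently large in terms of $\delta$ and $K$. Suppose that either
\begin{enumerate}
\item[$(i)$] $\Gamma = [N]$, where $N$ is any positive integer, or
\item[$(ii)$] $\Gamma = \Z/N\Z$, where $N$ is a prime with $Kk \leq (1-\delta)N$.
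\end{enumerate}
Then the number of $k$-element sets $A \subset \Gamma$ with $|A \plus A| \leq Kk$, and hence also the number with $|A+A| \leq Kk$, is at most
\[ 2^{\delta k} \binom{Kk/2}{k} N^{\lfloor K + \delta \rfloor}. \]
\end{thm}

The binomial coefficient is read as $0$ when $K < 2$. Two examples from~\cite{GM} explain the shape of the bound. The binomial coefficient counts the $k$-subsets of one progression of length $Kk/2$, and the power of $N$ comes from adjoining $\lfloor K \rfloor - 2$ arbitrary points to an arbitrary progression.

The proof has two independent parts. First we show that $O(k^{5/6})$ elements of $A$ determine, by an explicit formula, a set of size at most about $Kk/2$ which contains nearly all of $A$. Then we show that $A$ lies in one of roughly $N^{\lfloor K+\delta \rfloor}$ ``host sets'' of size $\exp(O(\log^2 k))$, inside which it is cheap to name $O(k^{5/6})$ elements. As a by-product, the factor $2^{\delta k}$ improves to $\exp(O_K(k^{5/6} \log^2 k))$.

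\vspace{11pt}

\textsc{Prior work.} The proof in~\cite{GM} is built on a Fourier-analytic regularity lemma and its counting lemma. It also uses Pollard's inequality~\cite{Pollard}, Freiman's lemma on dimension and a rectification theorem of Green and Ruzsa~\cite{GR}. Part~$(ii)$ further requires Freiman's theorem and a sum-product estimate of Bourgain. Restricted sumsets are handled by a theorem of Schoen~\cite{Schoen}, which depends on Roth's theorem.

Campos~\cite{Campos} replaced regularity by hypergraph containers, and more efficient container algorithms were designed by Liu, Mattos and Szab\'o~\cite{LMS} and by Nenadov and Verlinde~\cite{NV}. These methods allow $K$ to grow. However, the counting theorems of~\cite{Campos,LMS} need $k/(\log N)^2 \to \infty$ at least, which excludes the range $k \asymp \log N$ relevant to Cayley graphs. Campos, Dahia and Marciano~\cite{CDM} recently found a sharp count in $[N]$ that covers this range. They use Freiman's theorem to pass to a small host set, and there they combine containers with a new supersaturation theorem. We do not recover these extensions.

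The shortest route to the whole of Theorem~\ref{thm:main} that we can assemble from these papers needs three substantial inputs: a container theorem for sumsets, Freiman's theorem or a rectification theorem, and Schoen's theorem. We keep the plan of finding a host set and a container, and as in~\cite{GM,Campos} we bound the size of the container by Pollard's inequality. Each of the three inputs is replaced by a short direct argument.
\begin{itemize}
\item The container comes from one random sample and one greedy selection. Sampling to capture the popular sums appears in work of Green~\cite{G05}, and the greedy selection is adapted from Sapozhenko's method for counting independent sets in graphs~\cite{Sap}.
\item The host set is a cube of dimension $O(\log k)$. The existence of such a cube is known (see Sanders~\cite{Sanders}), and our proof of it is a simple form of the few-colours connectivity idea of Conlon, Fox, Pham and Yepremyan~\cite{CFPY}. We count the cubes by the standard linear algebra of Freiman homomorphisms; compare~\cite{G05,KL}.
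\item For restricted sumsets we run Freiman's inductive proof of his lemma~\cite{Freiman} with the number of vertices of the convex hull as a correction term, and bound that term by a harmonic sum. We know of no earlier source for these two statements, Lemmas~\ref{lem:freiman} and~\ref{lem:vertices}.
\end{itemize}

Section~\ref{sec:container} constructs the containers. Section~\ref{sec:dimension} bounds the dimension of a set with small restricted sumset, and Section~\ref{sec:count} constructs the host sets and proves Theorem~\ref{thm:main}. The appendix recalls the short proof of Pollard's inequality.

\vspace{11pt}

\textsc{Notation.} Throughout, $\delta$ and $K$ are fixed and $k$ is large in terms of them. Constants implied by $O(\cdot)$ and $\ll$ depend only on $K$, and logarithms are natural. A subset $A$ of an abelian group is \emph{admissible} if $|A| = k$ and $|A \plus A| \leq Kk$. When $A$ is understood, $\rho(s)$ is the number of ordered pairs of distinct elements of $A$ with sum $s$.

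\section{Containers for subsets of \texorpdfstring{$\Z/N\Z$}{Z/NZ}}\label{sec:container}

The result of this section accounts for the binomial coefficient in Theorem~\ref{thm:main}. To any two sets $T, U \subset \Z/N\Z$ we associate the sets
\begin{equation}\label{eq:SCB}
\begin{gathered}
S = T \plus T, \qquad C = \big\{ x \in \Z/N\Z : x + U \subset S \big\}, \\
B = \big\{ x \in C : |(x + C) \setminus S| \leq k^{2/3} \big\}.
\end{gathered}
\end{equation}
We shall arrange that $S$ contains the popular sums of $A$, and $B$ will be the container.

\begin{prop}\label{prop:container}
Let $N$ be a prime with $Kk \leq (1-\delta)N$, and let $A \subset \Z/N\Z$ be admissible. Then there are sets $T, U \subset A$ for which
\[ |T|,\ |U|,\ |A \setminus B| \ll k^{5/6} \qquad \text{and} \qquad |B| \leq Kk/2 + O(k^{5/6}). \]
\end{prop}

The factor $1/2$ comes from the following classical extension~\cite{Pollard} of the Cauchy--Davenport theorem. Here $1_X * 1_Y(s)$ is the number of pairs $(x,y) \in X \times Y$ with $x + y = s$.

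\begin{PT}
Let $N$ be prime, let $X, Y \subset \Z/N\Z$, and let $t$ be an integer with $1 \leq t \leq \min(|X|,|Y|)$. Then
\[ \sum_{s \in \Z/N\Z} \min\big(t,\, 1_X * 1_Y(s)\big) \geq t \min\big(N,\, |X| + |Y| - t\big). \]
\end{PT}

\begin{proof}[Proof of Proposition~\ref{prop:container}]
\emph{Choosing $T$.} Put each element of $A$ into $T$ independently with probability $p = k^{-1/6}$. Each $s \in A \plus A$ is the sum of $\rho(s)/2$ disjoint pairs from $A$, so
\[ \mathbb{P}(s \notin S) = (1-p^2)^{\rho(s)/2} \leq e^{-p^2 \rho(s)/2} \leq \frac{2}{p^2 \rho(s)}. \]
Allowing for the $k$ sums $a + a$, we obtain
\[ \mathbb{E} \sum_{a \in A} |(a + A) \setminus S| \leq k + \sum_{s \in A \plus A} \rho(s)\, \mathbb{P}(s \notin S) \leq k + 2Kk^{4/3}. \]
By Markov's inequality we may fix $T$ with $|T| \ll k^{5/6}$ and $\sum_{a \in A} |(a+A) \setminus S| \ll k^{4/3}$. Call $a \in A$ \emph{good} if $|(a + A) \setminus S| \leq k^{1/2}$. All but $O(k^{5/6})$ elements of $A$ are good.

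\emph{Choosing $U$.} Start with $U$ consisting of one good element, so that $|C| = |S| \leq Kk$. As long as some good $a$ satisfies $|(a + C) \setminus S| > k^{2/3}$, add it to $U$ and update $C$. Each addition removes more than $k^{2/3}$ elements from $C$, so the process stops with $|U| \leq 1 + Kk^{1/3}$. At that point every good element of $C$ lies in $B$. Since the elements of $U$ are good,
\[ |A \setminus C| \leq \sum_{u \in U} |(u + A) \setminus S| \leq |U| k^{1/2} \ll k^{5/6}. \]
It follows that $|A \setminus B| \ll k^{5/6}$.

\emph{The size of $B$.} By~\eqref{eq:SCB}, at most $|B|k^{2/3} \leq Kk^{5/3}$ pairs in $B \times B$ have their sum outside $S$. Apply Pollard's inequality with $X = Y = B$ and $t = \lceil k^{5/6} \rceil$, which is allowed because $|B| \geq k - O(k^{5/6})$. It gives
\[ \min\big(N,\, 2|B| - t\big) \leq |S| + \frac{Kk^{5/3}}{t} \leq \big(1 + k^{-1/6}\big) Kk. \]
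The right-hand side is less than $N$, since $Kk \leq (1-\delta)N$ and $k$ is large. Hence the minimum equals $2|B| - t$, and $|B| \leq Kk/2 + O(k^{5/6})$.
\end{proof}

\section{The dimension of a set with small restricted sumset}\label{sec:dimension}

The exponent of $N$ in Theorem~\ref{thm:main} has a geometric source. In this section $A$ is a finite non-empty subset of a real vector space. Its \emph{dimension} is that of its affine hull, its \emph{vertices} are those of its convex hull $\conv A$, and $v(A)$ is the number of vertices.

\begin{prop}\label{prop:dimension}
If $A$ is admissible and has dimension $r$, then $r + 1 \leq \lfloor K + \delta \rfloor$.
\end{prop}

Freiman's lemma states that $|A+A| \geq (r+1)|A| - \binom{r+1}{2}$, and this would be enough if we assumed that $|A+A| \leq Kk$. The next two lemmas let us work with $A \plus A$ instead.

\begin{lemma}\label{lem:freiman}
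If $A$ has dimension $r$, then
\[ |A \plus A| + v(A) \geq (r+1)|A| - \binom{r+1}{2}. \]
\end{lemma}

\begin{proof}
Write $f(A)$ for the left-hand side. We use induction on $|A|$, the case $|A| = 1$ being trivial. Translate $A$ so that $0$ is a vertex, and put $A' = A \setminus \{0\}$. Call $b \in A'$ \emph{irreducible} if $b \notin A' \plus A'$, and \emph{new} if it is a vertex of $A'$ but not of $A$.

Every new point $b$ is irreducible. Indeed, $b$ is a convex combination of $A \setminus \{b\}$ in which $0$ must have positive weight, so $\lambda b \in \conv A'$ for some $\lambda > 1$. If $b$ were in $A' \plus A'$, then $b/2$ would also lie in $\conv A'$, and $b$ could not be a vertex of $A'$.

In passing from $A$ to $A'$, the restricted sumset loses exactly the irreducible points, while the vertex set loses $0$ and gains the new points. Therefore
\[ f(A) = f(A') + 1 + g, \]
where $g$ is the number of irreducible points that are not new.

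Suppose first that $A'$ has dimension $r-1$. Then some linear functional is identically $1$ on $A'$, so every point of $A'$ is irreducible and none is new. Thus $g = |A| - 1$, and by induction
\[ f(A) \geq r(|A|-1) - \binom{r}{2} + |A| = (r+1)|A| - \binom{r+1}{2}. \]

Otherwise $A'$ has dimension $r$, and it is enough to show that $g \geq r$. At least $r$ edges of $\conv A$ meet at $0$, and we claim that each contains a point counted by $g$. Let $0, b_1, \dots, b_j$ be the points of $A$ on such an edge, in order. If $b_i = c + c'$ with $c, c' \in A'$, then the midpoint of $c$ and $c'$ is on the edge. As the edge is a face, $c$ and $c'$ are on it too, so they belong to $\{b_1,\dots,b_{i-1}\}$. Hence $b_i$ is irreducible for $i \leq 2$. If $j \leq 2$ we take $b_j$, which is a vertex of $A$. If $j \geq 3$ we take $b_2$, which lies between $b_1$ and $b_3$. In neither case is the chosen point new.
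\end{proof}

\begin{lemma}\label{lem:vertices}
We have $|A \plus A| \geq v(A) (\log |A| - 1)$.
\end{lemma}

\begin{proof}
Given a vertex $a$, choose a linear functional $\ell$ that is injective on $A$ and attains its maximum over $A$ at $a$. List $A$ as $a = b_1, b_2, \dots$ in decreasing order of $\ell$. If $a + b_j = c + c'$ with $c, c' \in A$, then $\ell(c) \geq \ell(b_j)$, and so $\rho(a + b_j) \leq j$. Keeping only the terms in which $a$ is a vertex, we find that
\[ |A \plus A| = \sum_{a \in A} \, \sum_{b \in A \setminus \{a\}} \frac{1}{\rho(a+b)} \geq v(A) \sum_{j=2}^{|A|} \frac{1}{j} \geq v(A)(\log |A| - 1). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
The two lemmas give
\[ (r+1)(k - r/2) \leq Kk + O(k/\log k). \]
Since $r < k$, this forces $r = O(1)$. The same inequality then yields $r + 1 \leq K + O(1/\log k) \leq K + \delta$, and $r+1$ is an integer.
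\end{proof}

\section{Counting admissible sets in \texorpdfstring{$\Z/N\Z$}{Z/NZ} and \texorpdfstring{$[N]$}{[N]}}\label{sec:count}

To use Proposition~\ref{prop:container} we must specify $O(k^{5/6})$ elements of $A$, and for large $N$ we cannot afford $N$ choices for each. The following proposition removes this difficulty.

\begin{prop}\label{prop:host}
For every prime $N$ there is a family of at most $e^{O(\log^2 k)} N^{\lfloor K + \delta \rfloor}$ subsets of $\Z/N\Z$, each of size at most $e^{O(\log^2 k)}$, such that every admissible $A \subset \Z/N\Z$ is contained in one of them.
\end{prop}

We call the members of this family \emph{host sets}. Unless $N$ is small they will be cubes, where the \emph{cube} generated by a sequence $x = (x_1,\dots,x_d)$ in $\Z/N\Z$ is
\[ Q(x) = \big\{ w \cdot x : w \in \{-1,0,1\}^d \big\}, \qquad w \cdot x = w_1x_1 + \dots + w_dx_d. \]

\begin{lemma}\label{lem:cube}
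There is an integer $d = d(K,k) \ll \log k$ such that every admissible $A \subset \Z/N\Z$ is contained in $Q(x)$ for some $x \in A^d$.
\end{lemma}

\begin{proof}
We build $x$ in steps, starting from a single element of $A$. Suppose that $X = A \cap Q(x)$ is not yet all of $A$. The pairs in $X \times (A \setminus X)$ have at most $Kk$ different sums, so some sum $a + b$, with $a, b \in A$, is shared by at least
\[ \frac{|X|\,|A \setminus X|}{Kk} \geq \frac{\min(|X|, |A \setminus X|)}{2K} \]
of them. Append $a$ and $b$ to $x$. The new cube contains both $X$ and $a + b - X$, so $X$ gains at least this many elements. Thus $|X|$ grows geometrically until it reaches $k/2$, and from then on $|A \setminus X|$ decays geometrically. After $O(\log k)$ steps we have $X = A$. Finally, repeat an entry of $x$ as often as needed to reach length $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:host}]
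Let $d$ be as in Lemma~\ref{lem:cube}. If $N \leq (4d)^d$, we take $\Z/N\Z$ as the only host set. Suppose then that $N > (4d)^d$, and call a vector \emph{short} if it lies in $\{-4,\dots,4\}^d$. Every minor of a matrix with short rows has absolute value at most $d!\,4^d < N$. Hence any set of short vectors has the same rank over $\R$ as over $\Z/N\Z$.

The host sets are the cubes $Q(x)$ for which $Mx = 0$ in $(\Z/N\Z)^d$ for some $d \times d$ matrix $M$ with short rows and rank at least $d - \lfloor K + \delta \rfloor$. There are at most $9^{d^2} N^{\lfloor K + \delta \rfloor}$ of them, and each has at most $3^d$ elements.

Let $A$ be admissible, and take $x \in A^d$ with $A \subset Q(x)$. We show that $Q(x)$ is a host set. Let $R$ be the set of short vectors $w$ with $w \cdot x = 0$, and let $W \subset \R^d$ be its real span. It suffices to prove that $\dim W \geq d - \lfloor K + \delta \rfloor$, since we can then choose the rows of $M$ from $R$. For short $w$ we have
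\begin{equation}\label{eq:lift}
w \in W \quad \Longleftrightarrow \quad w \cdot x = 0.
\end{equation}
Indeed, if $w \in W$ then adding $w$ to $R$ does not raise the rank over $\R$, hence not over $\Z/N\Z$, and so $w \cdot x = 0$. The converse holds by definition.

For each $a \in A$ choose $w_a \in \{-1,0,1\}^d$ with $w_a \cdot x = a$, and define $\phi \colon A \to \R^d/W$ by $\phi(a) = w_a + W$. Applying~\eqref{eq:lift} to $w_a - w_b$ and to $w_a + w_b - w_{a'} - w_{b'}$, we see that $\phi$ is injective and that $a + b = a' + b'$ implies $\phi(a) + \phi(b) = \phi(a') + \phi(b')$. Thus $\phi(A)$ is admissible. Applying~\eqref{eq:lift} to $w_{x_i} - e_i$, where $e_i$ is the $i$th standard basis vector, gives $\phi(x_i) = e_i + W$. So $\phi(A)$ spans $\R^d/W$ linearly, and its affine hull has dimension at least $d - \dim W - 1$. Proposition~\ref{prop:dimension} now gives $d - \dim W \leq \lfloor K + \delta \rfloor$.
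\end{proof}

It remains to multiply the numbers of choices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with case~$(ii)$. Put $m = \lfloor Kk/2 \rfloor$. By Proposition~\ref{prop:container} there is an integer $L \ll k^{5/6}$ such that every admissible $A$ has subsets $T$ and $U$ with
\[ |T|,\ |U|,\ |A \setminus B| \leq L \qquad \text{and} \qquad |B| \leq m + L. \]
If $K < 2$ then $m + 2L < k$, so there are no admissible sets. We may therefore assume that $m \geq k$.

To specify $A$, first choose a host set $H \supset A$. Next choose the subsets $T$, $U$ and $A \setminus B$ of $H$, in at most $(|H|+1)^{3L}$ ways. The set $B$ is now determined by~\eqref{eq:SCB}. Writing $j = |A \setminus B| \leq L$, the number of choices for $A \cap B$ is at most
\[ \binom{m+L}{k-j} \leq (m+L)^{j} \binom{m+L}{k} \leq (m+L)^{2L} \binom{m}{k}. \]
Here we used $\binom{n}{i-1} \leq n \binom{n}{i}$ for $1 \leq i \leq n$, and $\binom{n}{k} \leq n\binom{n-1}{k}$ for $n > k$. By Proposition~\ref{prop:host}, the number of admissible sets is therefore at most
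\begin{equation}\label{eq:final}
\exp\big( O(k^{5/6} \log^2 k) \big) \binom{Kk/2}{k} N^{\lfloor K + \delta \rfloor},
\end{equation}
and the first factor is less than $2^{\delta k}$ for large $k$.

In case~$(i)$ we may assume that $\delta \leq 1/2$ and $N \geq k$. By Bertrand's postulate there is a prime $q$ with $2(K+1)N \leq q \ll N$, and it satisfies $Kk \leq (1-\delta)q$. Reduction modulo $q$ sends distinct admissible subsets of $[N]$ to distinct admissible subsets of $\Z/q\Z$. Since $q^{\lfloor K + \delta \rfloor} \ll N^{\lfloor K + \delta \rfloor}$, the bound~\eqref{eq:final} for $\Z/q\Z$ implies~\eqref{eq:final} for $[N]$.
\end{proof}

\appendix

\section{Proof of Pollard's inequality}

For completeness we recall the standard argument, which is due to Pollard~\cite{Pollard}. Put $n = |X| + |Y|$, and let $P$ be the sum to be bounded. We use induction on $|Y|$. If $|Y| = t$, then $P = |X||Y| = t(n-t)$. If $n - t \geq N$, then $1_X * 1_Y \geq n - N \geq t$ everywhere, so $P = tN$.

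We may thus assume that $|Y| > t$ and $n - t < N$, and we must show that $P \geq t(n-t)$. Take distinct $y, y' \in Y$. Since $0 < |X| < N$ and $N$ is prime, some $x \in X$ has $x + y' - y \notin X$. After translating $Y$ by $x - y$, the number $i = |X \cap Y|$ satisfies $0 < i < |Y|$. We have the identity
\[ 1_X * 1_Y = 1_{X \cup Y} * 1_{X \cap Y} + 1_{X \setminus Y} * 1_{Y \setminus X}. \]
If $i \geq t$, discard the last term and apply the induction hypothesis to $X \cup Y$ and $X \cap Y$. If $i < t$, then the first term on the right is everywhere at most $i$, so
\[ \min\big(t,\, 1_X * 1_Y\big) \geq 1_{X \cup Y} * 1_{X \cap Y} + \min\big(t - i,\, 1_{X \setminus Y} * 1_{Y \setminus X}\big). \]
Sum over $\Z/N\Z$, and apply the induction hypothesis to $X \setminus Y$ and $Y \setminus X$ with $t - i$ in place of $t$. This gives
\[ P \geq i(n-i) + (t-i)(n - t - i) = t(n-t), \]
which completes the induction. \qed

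\end{document}
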